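\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Verlinde numerology and a converse to strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex group and $C$ a curve of genus $g$. The Verlinde formula computes the dimension $N_l(G,g)$ of the space of level $l$ theta functions on the moduli stack of $G$-bundles over $C$. Several of the main theorems about these spaces began as coincidences between their dimensions. The symmetry between $SL_n$ at level $l$ and $SL_l$ at level $n$ became the strange duality theorem \cite{Bel}, \cite{MO}. It has a symplectic counterpart \cite{A}, and there are orthogonal reciprocity laws \cite{OW}, \cite{MW}. In \cite{O} Oxbury found that the level 2 spaces of $\Spin_m$ have the dimension of a sum of spaces of level $m$ theta functions on the Prym varieties of $C$, and Pauly and Ramanan \cite{PR} went on to prove the corresponding duality.

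Oxbury's example shows how well a duality can be hidden. Its second side lives on covers of the curve, and is a sum of about $2^{2g}$ pieces. It is natural to ask what else is hidden in the Verlinde formula: for instance, whether the exceptional groups have partners at higher level, or whether Verlinde spaces of $C$ can be assembled from those of other groups on covers of $C$. The purpose of this paper is to determine, with finitely many exceptions, which simple groups and levels can be related in this way.

Call a function of $g$ \emph{abelian} if it is a finite sum $\sum c_ib_i^g$ with $c_i$ complex and $b_i$ positive and rational. The dimension of the space of theta functions of given level and parity on a Jacobian or a Prym variety is abelian, and so is the number of unramified double covers of $C$. Oxbury's identities show that $N_2(\Spin_m,g)$ is abelian. So are $N_1(\Spin_m,g)$ and $N_1(SL_n,g)$, and we set these three families aside. We consider all identities
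\begin{equation}\label{ident}
a_0(g)+\sum_{i=1}^s a_i(g)\,N_{l_i}\bigl(G_i,\,n_i(g-1)+1\bigr)=0,
\end{equation}
with $s\ge1$, abelian coefficients, and $a_1,\dots,a_s\neq0$. Here $n_i(g-1)+1$ is the genus of an unramified cover of degree $n_i$.

Our main result, theorem \ref{linear}, is the following. \emph{There is a finite set of pairs $(G,l)$ such that any identity (\ref{ident}) which avoids them, and holds for infinitely many $g$, contains two terms linked by a chain of the following operations:}
\begin{enumerate}
\item[(a)] the classical exchanges
\begin{gather*}
(SL_n,l)\leftrightarrow(SL_l,n),\qquad (Sp_{2n},l)\leftrightarrow(Sp_{2l},n),\\
(\Spin_m,l)\leftrightarrow(\Spin_l,m),
\end{gather*}
together with the isomorphisms between groups of low rank;
\item[(b)] the exchange of $\Spin_4$ on a curve with $SL_2$ on a double cover of it;
\item[(c)] the exchange $(SL_n,n)\leftrightarrow(SL_{n-1},n+1)$.
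\end{enumerate}
The finite set does not depend on the ranks, the levels, the degrees of the covers or the number of terms. The same conclusion holds for Verlinde sums with signs or other weights, provided that their leading parts do not vanish.

This is deduced from a statement about one number, the growth rate
\[
\Delta(G,l)=\lim_{g\to\infty}N_l(G,g)^{1/g}.
\]
Theorem \ref{growth} says that, outside the finite set, a power of one growth rate is a rational multiple of a power of another exactly when (a), (b) and (c) make it so.

Two remarks should be made about the scope of these results. First, some exceptions are unavoidable, as the duality between $G_2$ and $F_4$ at level one shows \cite{M}. We prove that they are finite in number but do not list them. Second, (c) is a real coincidence of growth rates, but we do not claim that any duality lies behind it.

The closest earlier work is that of Gannon and Schopieray \cite{GS}, who determined the number field generated by $\Delta(G,l)$, and we use their result. The field recovers $l+h$ up to a bounded factor, where $h$ is the dual Coxeter number. It is shared, however, by unboundedly many pairs $(G,l)$, and the task here is to separate them. Gannon \cite{G} classified the pairs with isomorphic fusion rings. That is a much stronger relation than a dimension identity: in general it fails even for $(SL_n,l)$ and $(SL_l,n)$. Formulae for $\Delta$ and its rank-level symmetry in type $A$ can be found in \cite{C}. An analogous question for the representation degrees of $G$ itself was treated by Larsen \cite{L}.

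Section \ref{verlinde} rewrites the growth rates in a form common to all the classical groups. Section \ref{sines} estimates their Galois conjugates. The main theorems are stated in section \ref{numerology}, and the last two sections prove theorem \ref{growth}.

\section{The Verlinde formula}\label{verlinde}

\subsection{Preliminaries}

Let $R$ be the root system of $G$, with long roots of squared length 2, and let $\rho$ be half the sum of the positive roots. We call $k=l+h$ the \emph{height} of the pair $(G,l)$. Only finitely many pairs have height below a given bound. The Verlinde formula (see \cite{Bea}, \cite{LS}) reads
\begin{equation}\label{vf}
N_l(G,g)=\sum_{\lambda}\Bigl(\frac{\Delta}{d_\lambda^2}\Bigr)^{g-1},\qquad
\Delta=\sum_\lambda d_\lambda^2=\frac{D}{\prod_{\alpha\in R}|2\sin(\pi(\rho,\alpha)/k)|}.
\end{equation}
Here $\lambda$ runs through the dominant weights of level at most $l$, the $d_\lambda\ge1$ are their quantum dimensions, $d_0=1$, and $D$ is a positive integer.

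Call a positive, totally real algebraic number \emph{dominant} if none of its conjugates exceeds it in absolute value. Each $d_\lambda$ is dominant, being real cyclotomic and the Perron--Frobenius eigenvalue of a fusion matrix. So $\Delta$ is dominant and totally positive.

For a finitely supported even function $f:\Q/\Z\to\R$ and for $t\in\widehat\Z^\times$, put
\[
L_f(t)=\sum_{p\ne0}f(p)\log|2\sin\pi tp|,\qquad \Lambda_f(t)=\overline L_f-L_f(t),
\]
where $\overline L_f$ is the mean over $t$. We may take for $t$ any integer prime to the denominators that occur. Write $f\sim f'$ if $\Lambda_f=\Lambda_{f'}$. Let $\delta_p$ be the indicator function of $p$, let $\tau$ be translation by $\frac12$, and let $2_*$ be the linear map with $2_*\delta_p=\delta_{2p}$. To $(G,l)$ we attach
\[
e=\sum_{\alpha\in R}\delta_{(\rho,\alpha)/k}.
\]

\begin{lemm}\label{basic}
(i) For two pairs and positive integers $n,n'$, the number $\Delta^n/\Delta'^{\,n'}$ is rational if and only if $ne\sim n'e'$.

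(ii) $2_*f\sim f+\tau f$. The indicator functions of $\frac1N\Z/\Z$ and of its translate by $\frac1{2N}$ are $\sim0$, and so are $\delta_0$ and $\delta_{1/2}$.

(iii) If $f$ is supported on $\frac1K\Z/\Z$ then $|\overline L_f|\le\max|f|\cdot\log K$.
\end{lemm}

\begin{proof}
The conjugates of $\Delta$ are the numbers $D\exp(-L_e(t))$, which gives (i). The first part of (ii) is the duplication formula for the sine, and the functions in the second part are invariant under $\widehat\Z^\times$. For (iii), the mean of $\log|2\sin\pi tp|$ is nonnegative, because $1-e^{2\pi ip}$ is an algebraic integer. The sum of these means over all nonzero $p\in\frac1K\Z/\Z$ is $\log K$.
\end{proof}

\subsection{Computations}

Fix a positive integer $N$. For $0\le\nu\le N$ define
\[
B_\nu=\sum_{i=1}^{\nu}\delta_{(\nu+1-2i)/2N},\qquad B^-_\nu=B_\nu-\tau B_\nu,\qquad
T_\nu=B_\nu*B_\nu=\sum_{i=0}^{\nu-1}B_{2i+1},
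\]
where $*$ is convolution. In each example below we evaluate the weights of the standard representation $V$ at $\rho/k$, and then pass to the adjoint representation.

\begin{ex}
$\mathbf{SL_n}$. Put $\nu=n$ and $N=k=l+n$. The weights of $V$ give $B_\nu$. Taking $V\otimes V^\vee$, we get $e\sim T_\nu$.
\end{ex}

\begin{ex}
$\mathbf{Spin_m}$. Put $\nu=m-1$ and $N=k=l+m-2$. For either parity of $m$ the weights of $V$ give $B_\nu+\delta_0$. Taking $\bigwedge^2V$, we get
\[
e\sim\tfrac12T_\nu+B_\nu-\tfrac12\,2_*B_\nu\sim\tfrac12(T_\nu+B_\nu^-).
\]
\end{ex}

\begin{ex}
$\mathbf{Sp_{2n}}$. Put $\nu=2n+1$ and $N=2k=2(l+n+1)$. The weights of $V$ give $B_\nu-\delta_0$. Taking $S^2V$, we get $e\sim\frac12(T_\nu-B_\nu^-)$.
\end{ex}

Thus for every classical group
\begin{equation}\label{normal}
e\sim c\,(T_\nu+\ep B_\nu^-),
\end{equation}
where $(c,\ep)=(1,0)$, $(\frac12,1)$, $(\frac12,-1)$ for $SL$, $\Spin$, $Sp$ respectively.

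\subsection{Reciprocity}

In all three families, exchanging rank and level fixes $N$ and replaces $\nu$ by $N-\nu$.

\begin{lemm}\label{recip}
We have $B_\nu\sim-\tau B_{N-\nu}$, $\;B_\nu^-\sim B_{N-\nu}^-$ and $T_\nu\sim T_{N-\nu}$. If $N$ is even then also $T_{N/2}\sim T_{N/2-1}$.
\end{lemm}

\begin{proof}
The function $B_\nu+\tau B_{N-\nu}$ is the indicator function of one of the two cosets in \ref{basic}(ii), and so is its translate by $\tau$. This gives the first two relations. Comparing Fourier transforms on $\frac1N\Z/\Z$ shows that $T_{N-\nu}-T_\nu$ is the constant $N-2\nu$ on that group. Finally $T_{N/2}-T_{N/2-1}=B_{N-1}\sim-\delta_{1/2}\sim0$.
\end{proof}

We name the simple classical groups $SL_n$ ($n\ge2$), $Sp_{2n}$ ($n\ge2$) and $\Spin_m$ ($m\ge7$). The pairs $(SL_n,1)$, $(\Spin_m,1)$ and $(\Spin_m,2)$ will be called \emph{abelian}. For them the lemma gives $e\sim0$.

To every other pair we attach a \emph{model}. If $G$ is exceptional, or if $\nu\le N/2$, the model is the pair itself. Otherwise it is the pair obtained by exchanging rank and level, read with the conventions
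\begin{gather*}
(Sp_2,n)=(SL_2,n),\qquad(\Spin_3,m)=(SL_2,2m),\\
(\Spin_5,m)=(Sp_4,m),\qquad(\Spin_6,m)=(SL_4,m).
\end{gather*}
The only models which are not simple are the pairs $(\Spin_4,m)$. Their function $e$ is twice that of $(SL_2,m)$, and we put $h=2$ for them. By lemma \ref{recip}, the growth rate of a pair is a rational multiple of that of its model. As the height of a pair tends to infinity, so do the height and the level of its model.

Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots, and put $M=rk$. For the classical groups $M=N$, except that $M=2N$ for $\Spin_m$ with $\nu=m-1$ even.

\begin{theo}[Gannon--Schopieray, {\cite[Figure 1]{GS}}]\label{field}
If $G$ is simple and $l\ge6$, then $\Q(\Delta)=\Q(\cos2\pi/M)$.
\end{theo}

A totally positive element of a Galois extension of $\Q$ generates the same field as any of its positive powers. So the theorem also holds for $\Spin_4$. Comparing conductors, we obtain:

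\begin{cor}\label{conductor}
A model of large height has $e\not\sim0$. If two models of large height satisfy $ne\sim n'e'$, then either $M=M'$, or one of $M,M'$ is odd and the other is its double.
\end{cor}

\section{Products of sines}\label{sines}

We write $\|y\|$ for the distance from $y$ to $\Z$, and $\omega(K)$ for the number of prime factors of $K$. By inclusion--exclusion, an interval of length $J$ contains $J\varphi(K)/K+O(2^{\omega(K)})$ integers prime to $K$, and a similar count holds in a progression. So for any $\delta>0$ and all large $K$:
\begin{equation}\label{sieve}
\parbox{0.84\textwidth}{every interval of length $K^\delta$ contains an integer $\equiv1\bmod4$ prime to $K$, and the reduced fractions $t/K$ in $[0,1]$ have discrepancy at most $K^{-1+\delta}$.}
\end{equation}

\subsection{Short products}

\begin{lemm}\label{short}
Let $K$ be large, and let $f$ be supported on the points $a/K$ with $1\le|a|\le K^{1/3}$. If $f\sim0$ then $f=0$.
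\end{lemm}

\begin{proof}
Put $H=K^{1/3}$, $F=\max|f|$ and $u(y)=\sum_af(a/K)\log|2\sin\pi ay|$. By hypothesis $u$ takes a single value $u_0$ at all reduced fractions $t/K$.

Form $\tilde u$ by replacing each logarithm by its maximum with $-\log K$. This does not change the values at those fractions, and $\int_0^1|u-\tilde u|\ll FH/K$. For $1\le n\le H$, the function $(\tilde u-u_0)\cos2\pi ny$ vanishes at all the fractions and has variation $O(FH^2\log K)$. Koksma's inequality \cite[Ch.~2, Thm.~5.1]{KN} bounds its integral by the product of the variation and the discrepancy. Using the Fourier series of $\log|2\sin\pi y|$ we get
\[
-\frac1n\sum_{a\mid n}a\,f(a/K)=\int_0^1u(y)\cos2\pi ny\,dy=O(FK^{-1/4}).
\]
M\"obius inversion and the divisor bound give $F\ll FK^{-1/5}$. Hence $F=0$.
\end{proof}

\subsection{Long products}

Long products are governed by the Clausen function and two relatives:
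\begin{gather*}
\Cl(y)=\sum_{m\ge1}\frac{\sin2\pi my}{m^2},\qquad
\Phi(y)=\sum_{m\ge1}\frac{\sin^2\pi my}{m^3},\\
\Psi(y)=\Cl\Bigl(\frac y2\Bigr)-\Cl\Bigl(\frac{y+1}2\Bigr).
\end{gather*}
They satisfy $\Cl'(y)=-2\pi\log|2\sin\pi y|$ and $\Phi'=\pi\Cl$.

\begin{lemm}\label{functions}
(i) $\Cl$ is odd, has period $1$, vanishes at $\frac12$ and is positive on $(0,\frac12)$. It oscillates by $O(z\log(2/z))$ on an interval of length $z\le1$. Moreover $\Cl(\frac12-z)=(2\pi\log2)z+O(z^3)$.

(ii) $\Phi$ is even, has period $1$ and is strictly increasing on $[0,\frac12]$. We have $\Phi(y)\ge4\|y\|^2$ and $\Phi(2y)\le4\Phi(y)$. As $y\to0^+$, $\Phi(y)=(\pi^2+o(1))y^2\log(1/y)$.

(iii) $\Psi$ is odd and positive on $(0,1)$, and $\Psi(y+1)=-\Psi(y)$. Also $\Psi(\frac13)=\frac52\Cl(\frac13)$.
\end{lemm}

\begin{proof}
$\Cl$ is strictly concave on $[0,\frac12]$ and vanishes at both ends, so it is positive between them. The identity $\Cl(2y)=2\Cl(y)+2\Cl(y+\frac12)$ at $y=\frac16$ gives $\Cl(\frac16)=\frac32\Cl(\frac13)$, and hence the value of $\Psi(\frac13)$. The rest follows directly from the series and the two derivatives.
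\end{proof}

As with other products of consecutive sines (compare \cite{Su}), the size of a conjugate depends on how close $t/N$ is to a fraction with small denominator. Let $d,w$ be positive integers. We say that an integer $t$ prime to $2N$ \emph{has data $(d,w)$} if
\[
\frac tN=\frac bd+\frac w{dN}\qquad\text{for some integer $b$ prime to $d$.}
\]
The data are \emph{odd} if $d,w$ are odd and $b$ is even. Any positive $t$ prime to $2N$ has the odd data $(1,t)$. The advantage of allowing $d>1$ is that $w$ need no longer be prime to $N$.

\begin{lemm}\label{data}
For every $w\ge1$ there is a $t$ with data $(d,w)$ and $d\le2\gcd(w,N)$. If $w$ is odd, the data can be taken odd.
\end{lemm}

\begin{proof}
Write $w=d_0w_0$ and $N=d_0N_0$ with $w_0,N_0$ coprime. For each odd prime $p\mid N$ we require that $p$ divide neither $b$ nor $w_0+bN_0$. This excludes at most two residues of $b$ modulo $p$, and leaves $b$ free modulo $4$.

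If $w$ is odd, take $b$ even. If $w$ is even and $w_0+N_0$ is odd, take $b$ odd. In both cases put $d=d_0$ and $t=w_0+bN_0$. In the remaining case $w_0$ and $N_0$ are odd. Take $b$ odd with $w_0+bN_0\equiv2\bmod4$, and put $d=2d_0$ and $t=(w_0+bN_0)/2$.
\end{proof}

\begin{prop}\label{long}
Let $0\le\nu'\le\nu\le N/2$, and put $x=\nu/N$, $x'=\nu'/N$. Let $t$ have data $(d,w)$ with $w\le N$, and put $E=(d+xw)\log N$. Then
\begin{equation}\label{estT}
\Lambda_{T_\nu-T_{\nu'}}(t)=\frac{N^2}{\pi^2dw^2}\bigl(\Phi(xw)-\Phi(x'w)\bigr)+O\bigl((\nu-\nu')E\bigr).
\end{equation}
If the data are odd, then
\begin{equation}\label{estB}
\Lambda_{B^-_\nu}(t)=\frac{N}{\pi dw}\Psi(xw)+O(E).
\end{equation}
For $e$ as in (\ref{normal}), and for data odd or not,
\begin{equation}\label{este}
\Lambda_e(t)=\frac{cN^2}{\pi^2dw^2}\Phi(xw)+O(\nu E).
\end{equation}
The implied constants are absolute.
\end{prop}

\begin{proof}
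Let $\mu\le2\nu$, and suppose that $\mu$ is odd or $b$ is even. The points of $B_\mu$ are the $s/N$ with $s\in\frac{\mu+1}2+\Z$ and $|s|<\mu/2$. For these $s$ the number $sb$ is an integer. Split them into $d$ progressions of step $d$. On each progression $sb/d$ has a constant value $\theta$ modulo 1, and the progressions correspond bijectively to the elements $\theta\in\frac1d\Z/\Z$. On the progression belonging to $\theta$ we must sum
\[
u_\theta(s)=\log\bigl|2\sin\pi\bigl(\theta+sw/(dN)\bigr)\bigr|.
\]

Replace $u_\theta$ by $\max(u_\theta,-\log N)$. Since $t$ is prime to $2N$, this changes no term of $L_{B_\mu}(t)$, and restoring the omitted point $0$ costs $O(\log N)$. On $|s|\le\mu/2$ the function $u_\theta$ has $O(1+xw/d)$ singularities. The truncation changes $\frac1d\int u_\theta$ by $O(1+xw/d)$, and the truncated function has variation $O((1+xw/d)\log N)$. Hence the sum over the progression is
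\[
\frac1d\int_{-\mu/2}^{\mu/2}u_\theta(s)\,ds+O\bigl((1+xw/d)\log N\bigr).
\]
Now $\sum_\theta u_\theta(s)=\log|2\sin(\pi sw/N)|$. Adding up, and bounding the mean by \ref{basic}(iii), we find
\begin{equation}\label{box}
\Lambda_{B_\mu}(t)=\frac N{\pi dw}\Cl\Bigl(\frac{\mu w}{2N}\Bigr)+O(E).
\end{equation}
For $\tau B_\mu$ each $\theta$ is shifted by $\frac12$. When $d$ is odd this shifts the argument of $\Cl$ in (\ref{box}) by $\frac12$, which proves (\ref{estB}).

For (\ref{estT}), sum (\ref{box}) over $\mu=2i+1$ with $\nu'\le i<\nu$. By \ref{functions}(i) we may replace each value of $\Cl$ by its mean over $[iw/N,(i+1)w/N]$, at a cost of $O(\log N)$ per term. Then use $\Phi'=\pi\Cl$. Finally, (\ref{este}) follows from (\ref{estT}) with $\nu'=0$ and the trivial bound $\Lambda_{B_\nu^-}=O(\nu\log N)$.
\end{proof}

\section{Numerology}\label{numerology}

\subsection{Growth rates}

Consider triples $(G,l,n)$, where $(G,l)$ is not abelian and $n\ge1$ is the degree of a cover. The \emph{type} of the triple is obtained by replacing $(G,l)$ by its model, and then making the identifications
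\[
(\Spin_4,m,n)\equiv(SL_2,m,2n),\qquad (SL_{m-1},m+1,n)\equiv(SL_m,m,n).
\]
These are the operations (a), (b), (c) of the introduction.

\begin{theo}\label{growth}
There is a constant $k_0$ with the following property. Let $(G,l)$ and $(G',l')$ be non-abelian pairs of height greater than $k_0$, and let $n,n'\ge1$. Then $\Delta(G,l)$ is irrational, and
\[
\Delta(G,l)^n\big/\Delta(G',l')^{n'}\in\Q
\]
if and only if $(G,l,n)$ and $(G',l',n')$ have the same type.
\end{theo}

The irrationality is part of corollary \ref{conductor}, and the `if' part follows from lemmas \ref{basic} and \ref{recip}. The converse is proved in sections \ref{small} and \ref{large}.

\subsection{Linear identities}

By a \emph{Verlinde sum} for $(G,l)$ we mean a finite sum
\[
V(g)=\sum_jc_j(g)\Bigl(\frac{\Delta(G,l)}{d_j^2}\Bigr)^{g-1},
\]
in which the $c_j$ are abelian functions and the $d_j$ are dominant numbers. Its \emph{leading part} is the sum of the terms with $d_j^2\in\Q$. The definition includes the signed sums of \cite{O}, \cite{OW} and the Verlinde formula with marked points. It also includes $N_l(G,g)$ itself, whose leading part is nonzero because $d_0=1$ and all the terms are positive.

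\begin{theo}\label{linear}
Let $(G_i,l_i,n_i)$, $1\le i\le s$, be triples of pairwise different types, with each $(G_i,l_i)$ non-abelian and of height greater than $k_0$. Let $V_i$ be a Verlinde sum for $(G_i,l_i)$ with nonzero leading part, and let $a_0,\dots,a_s$ be abelian functions. If
\[
a_0(g)+\sum_{i=1}^sa_i(g)\,V_i\bigl(n_i(g-1)+1\bigr)=0
\]
for infinitely many positive integers $g$, then $a_0=\dots=a_s=0$.
\end{theo}

\begin{proof}
The left side is a finite linear combination of exponentials $z^g$ with $z>0$. Since it vanishes infinitely often, the total coefficient of each $z^g$ is zero.

For a positive algebraic number $z$, let $\Lambda(z)$ be $\log z$ minus the mean of $\log|\sigma z|$ over the Galois group of $\overline\Q/\Q$. Then $\Lambda(zz')=\Lambda(z)+\Lambda(z')$, and $\Lambda$ vanishes on positive rationals. If $z$ is dominant then $\Lambda(z)\ge0$. Equality holds exactly when every conjugate is $\pm z$, that is, when $z^2\in\Q$. In particular $\Lambda(\Delta_i)>0$, because $\Delta_i=\Delta(G_i,l_i)$ is totally positive and irrational.

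Suppose that $a_i\ne0$ for some $i\ge1$. Among such $i$ choose one with $n_i\Lambda(\Delta_i)$ largest, and collect the exponentials whose base lies in $\Q^\times\Delta_i^{n_i}$. None comes from $a_0$. If one comes from a term $(\Delta_{i'}/d^2)^{g-1}$ of $V_{i'}$, where $a_{i'}\ne0$, then
\[
n_i\Lambda(\Delta_i)=n_{i'}\Lambda(\Delta_{i'})-2n_{i'}\Lambda(d).
\]
By the choice of $i$ this forces $\Lambda(d)=0$. So $d^2\in\Q$, and then $i'=i$ by theorem \ref{growth}. The collected terms therefore add up to $a_i(g)$ times the leading part of $V_i$ evaluated at $n_i(g-1)+1$. A product of two nonzero exponential sums with positive bases is nonzero, so this is a contradiction. Thus $a_1=\dots=a_s=0$, and then $a_0=0$.
\end{proof}

\begin{cor}
Let $(G,l)$ and $(G',l')$ be non-abelian pairs of height greater than $k_0$. Let $W$ and $W'$ be their Verlinde spaces on connected unramified covers of $C$, of fixed degrees $n$ and $n'$. Suppose that in infinitely many genera there is an isomorphism
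\[
\bigl((W\otimes A_1)\oplus A_2\bigr)^\vee\cong(W'\otimes A_3)\oplus A_4,
\]
where the $\dim A_i$ are abelian functions of $g$ and $\dim A_1$ is not the zero function. Then $(G,l,n)$ and $(G',l',n')$ have the same type.
\end{cor}

In the following examples all pairs have height greater than $k_0$.

\begin{ex}
\textbf{Exceptional groups.} A triple with $G$ exceptional is alone in its type. So $(G,l)$ is dual to no other simple group or level, on $C$ or on any unramified cover.
\end{ex}

\begin{ex}
$\mathbf{Spin_m}$\textbf{, levels 3 and 4.} The possible partners of $(\Spin_m,3)$ on the same curve are $(SL_2,2m)$, $(SL_{2m},2)$ and $(Sp_{4m},1)$. The pair $(\Spin_m,4)$ has no simple partner on the same curve. Its possible partners live on double covers, and have the model $(SL_2,m)$. This is the only case in which the two sides can live on covers of different degrees.
\end{ex}

\begin{ex}
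$\mathbf{SL_n}$\textbf{, level} $\mathbf n$. The coincidence (c) is
\[
\Delta(SL_n,n)=\frac{2n}{n-1}\,\Delta(SL_{n-1},n+1).
\]
It comes from the identity $\prod_{a=1}^{n-1}4\sin^2(\pi a/2n)=n$, which also enters the level 2 computations of \cite{O}.
\end{ex}

\begin{rem}
Theorem \ref{growth} does not extend from two growth rates to three. By (\ref{normal}),
\[
\Delta(\Spin_{2n+2},2l+2)\,\Delta(Sp_{2n},l)\in\Q^\times\Delta(SL_{2n+1},2l+1).
\]
Compare the relation between orthogonal, symplectic and unitary Chern--Simons partition functions in \cite{SV}. Identities for products of simple groups therefore need more than the growth rate, and are not treated here.
\end{rem}

\section{Separating the growth rates: small rank}\label{small}

Suppose that theorem \ref{growth} is false for every $k_0$. Then there is a sequence of counterexamples in which both heights tend to infinity. Replace the pairs by their models. We then have
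\begin{equation}\label{rel}
e\sim\lambda e',\qquad\lambda=n'/n>0,
\end{equation}
where no bound on $\lambda$ is assumed. The two models are different, for otherwise $e\not\sim0$ would force $\lambda=1$.

Put $K=\max(M,M')$. By corollary \ref{conductor}, each of $M,M'$ is $K$ or $K/2$. From now on all limits are taken along the sequence, and we pass to subsequences freely.

\begin{prop}
We cannot have $h,h'\le K^{1/4}$ along a subsequence.
\end{prop}

\begin{proof}
The numbers $r(\rho,\alpha)$ for $\alpha>0$ are integers. The least is $1$, attained at the short simple roots (all the simple roots if $r=1$). The greatest is $H=r(h-1)$. Lemma \ref{short} therefore applies to $e-\lambda e'$, and gives $e=\lambda e'$. Comparing the least positive points of the supports, we get $M=M'$.

If one model is $\Spin_4$, the support is $\{\pm1/M\}$. The other model is then $SL_2$ at the same level, and the value of $\lambda$ is the one which makes the two triples of the same type.

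Otherwise both groups are simple. The value $H$ is attained only at the highest root, so $\lambda=1$. The two groups have the same $H$ and the same number $s$ of short simple roots:
\[
\begin{array}{c|cccc}
&SL_m&Sp_{2m}&\Spin_{2m}\ (m\ge4)&\Spin_{2m+1}\ (m\ge3)\\ \hline
s&m-1&m-1&m&1\\
H&m-1&2m&2m-3&4m-4
\end{array}
\]
\[
\begin{array}{c|ccccc}
&E_6&E_7&E_8&F_4&G_2\\ \hline
s&6&7&8&2&1\\
H&11&17&29&16&9
\end{array}
\]
The pair $(s,H)$ determines the group, and then $M$ determines the level. So the models coincide, a contradiction.
\end{proof}

We may therefore assume that $h>K^{1/4}$. The first model is then classical, with $K^{1/4}<\nu\le N/2$ and $K/4\le N\le K$. We write $x=\nu/N$.

\begin{prop}
Eventually $h'\ge K^{1/5}$.
\end{prop}

\begin{proof}
Suppose that $h'<K^{1/5}$ along a subsequence. By (\ref{sieve}) choose $t_1,t_2$ prime to $2K$ with $t_i=(1+o(1))K^{i/50}/x$. Both are less than $N$. By (\ref{este}) with $d=1$, and \ref{functions}(ii), we have $\Lambda_e(1)\gg\nu^2$ and $\Lambda_e(t_i)=o(\nu^2)$. Hence
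\begin{equation}\label{ratio}
\frac{\Lambda_e(t_1)-\Lambda_e(t_2)}{\Lambda_e(1)-\Lambda_e(t_2)}\longrightarrow0.
\end{equation}
The support of $e'$ lies within $O(h'/K)$ of $0$, and $t_2h'/K\ll K^{-1/100}$. Therefore
\[
\Lambda_{e'}(1)-\Lambda_{e'}(t_i)=|R'|\,(\log t_i+o(1)).
\]
So the ratio (\ref{ratio}), formed with $e'$ in place of $e$, is at least $\frac1{50}+o(1)$. By (\ref{rel}) the two ratios are equal, a contradiction.
\end{proof}

\section{Separating the growth rates: large rank}\label{large}

Both models are now classical, with $K^{1/5}\le\nu\le N/2$ and $K^{1/5}\le\nu'\le N'/2$. Put $x'=\nu'/N'$.

\subsection{The leading term}

\begin{lemm}\label{sameN}
Eventually $N=N'$. If $N$ is even and neither group is special linear, then $\nu\equiv\nu'\bmod2$.
\end{lemm}

\begin{proof}
By corollary \ref{conductor} the only alternative to $N=N'$ is, up to symmetry, $N=2N'$. If $N'$ is even, put $t=1+N'$ and $d=2$. If $N'$ is odd, put $t=(1+bN')/2$ and $d=4$, choosing $b\in\{1,3\}$ so that $t$ is odd. In both cases $t$ has data $(d,2)$ with respect to $N$, and data $(d/2,1)$ with respect to $N'$. By (\ref{este}) and \ref{functions}(ii),
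\[
\frac{\Lambda_e(t)}{\Lambda_e(1)}=\frac{\Phi(2x)}{4d\,\Phi(x)}+o(1)\le\frac1d+o(1),\qquad
\frac{\Lambda_{e'}(t)}{\Lambda_{e'}(1)}=\frac2d+o(1).
\]
This contradicts (\ref{rel}).

For spin and symplectic groups, $M=N$ when $\nu$ is odd and $M=2N$ when $\nu$ is even. So the second assertion follows from corollary \ref{conductor}.
\end{proof}

Interchanging the models if necessary, assume that $\nu'\le\nu$. Put $C_1=\lambda c'/c$, so that (\ref{rel}) becomes
\begin{equation}\label{rel2}
T_\nu+\ep B_\nu^-\sim C_1\,(T_{\nu'}+\ep'B_{\nu'}^-).
\end{equation}
Let $x\to x_0\in[0,\frac12]$.

Call $w$ \emph{admissible} if $\gcd(w,N)\le K^{1/20}$. For such $w$, lemma \ref{data} supplies a $t$ with data $(d,w)$ such that $d^2\log N/\nu'\to0$. Every fixed $w$ is eventually admissible.

If $x_0=0$, then every $y>0$ is a limit of numbers $xw$ with $w$ odd and admissible. Indeed, when $y/x\le K^{1/20}-2$ we take for $w$ an odd integer nearest to $y/x$. Otherwise we use (\ref{sieve}) to take $w$ prime to $2K$ and within $K^{1/40}$ of $y/x$.

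Accordingly we put $Y=Y_{\rm odd}=(0,\infty)$ if $x_0=0$. If $x_0>0$, we let $Y$ be the set of positive multiples of $x_0$, and $Y_{\rm odd}$ the set of odd ones. In both cases each $y\in Y$ is a limit of $xw$ with $w$ admissible, and $w$ can be taken odd if $y\in Y_{\rm odd}$.

\begin{lemm}\label{first}
$C_1\to1$ and $x'/x\to1$.
\end{lemm}

\begin{proof}
Let $x'/x\to\theta\in[0,1]$. For admissible $w$ with $xw\to y$, formula (\ref{este}) gives
\[
\Phi(y)+o(1)=C_1\bigl(\Phi(x'w)+o((x'w)^2)\bigr).
\]
If $y\le\frac12$, or if $\theta=0$, then $\Phi(x'w)\gg(x'w)^2$, and so $C_1\Phi(x'w)\to\Phi(y)$.

Fix $y\in Y$ with $y\le\frac12$. If $\theta=0$, the behaviour of $\Phi$ at $0$ gives $\Phi(my)=m^2\Phi(y)$ for all $m\ge1$. This is impossible, since $\Phi$ is bounded. Hence $\theta>0$, the numbers $C_1$ have a finite positive limit $C_0$, and
\[
\Phi(y)=C_0\Phi(\theta y)\qquad\text{for all }y\in Y.
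\]

The sets $Y$ and $\theta Y$ have the same closure in $\R/\Z$. This is clear if $x_0=0$. If $x_0>0$, it holds because $\Phi$ vanishes only at integers, so that $x_0$ and $\theta x_0$ have the same order in $\R/\Z$. Taking suprema over $Y$ gives $C_0=1$. As $\Phi$ is strictly increasing on $[0,\frac12]$, it follows that $\theta=1$.
\end{proof}

\subsection{The second term}

Put $j=\nu-\nu'\ge0$, $\gamma=C_1-1$ and $\beta=\gamma\nu'$. Then (\ref{rel2}) reads
\begin{equation}\label{rel3}
(T_\nu-T_{\nu'})-\gamma T_{\nu'}+\ep B_\nu^--(1+\gamma)\ep'B_{\nu'}^-\sim0.
\end{equation}
Let $w$ be odd and admissible, with $xw$ bounded. Apply (\ref{estT}) and (\ref{estB}) to (\ref{rel3}), and multiply by $\pi dw/N$. If $m_w$ denotes the mean of $\Cl$ on $[x'w,xw]$, we obtain
\begin{multline}\label{second}
j\,m_w-\beta\,\frac{\Phi(x'w)}{\pi x'w}+\ep\Psi(xw)-(1+\gamma)\ep'\Psi(x'w)\\
=O\Bigl((j+|\beta|+1)\frac{d^2w\log N}N\Bigr).
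\end{multline}
Note that $d^2w\log N/N=xw\cdot d^2\log N/\nu\to0$.

\begin{prop}
$x_0=\frac12$.
\end{prop}

\begin{proof}
Suppose that $x_0<\frac12$. Put $y_0=x_0$ if $x_0>0$, and $y_0=\frac14$ otherwise. The number $\eta=j+|\beta|+|\ep-\ep'|$ is at least $1$, because the models differ. Let $(j,\beta,\ep-\ep')/\eta$ tend to $(j_0,\beta_0,\ep_0)\neq0$. Dividing (\ref{second}) by $\eta$ and using lemma \ref{first}, we get
\[
j_0\Cl(y)-\beta_0\frac{\Phi(y)}{\pi y}+\ep_0\Psi(y)=0\qquad\text{for all }y\in Y_{\rm odd}.
\]
There are points of $Y_{\rm odd}$ which tend to infinity and converge to $y_0$ modulo $2$. Both $\Cl$ and $\Psi$ have period $2$, so comparing these points with $y_0$ gives $\beta_0=0$. Since $\Cl(y_0)\ne0$, we must then have $\ep_0\ne0$. Thus $\ep\ne\ep'$ and $\eta$ is bounded. We may take the integer $j$ to be constant, and then
\begin{equation}\label{clausen}
j\,\Cl(y)=(\ep'-\ep)\Psi(y)\qquad\text{for all }y\in Y_{\rm odd}.
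\end{equation}

Taking $y=y_0$ shows that $j>0$ and $\ep'>\ep$. On $[\frac12,1)$ we have $\Cl\le0<\Psi$. So no point of $Y_{\rm odd}$ lies in $\pm[\frac12,1)$ modulo $2$. This rules out $x_0\le\frac14$, for then $Y_{\rm odd}$ meets $[\frac12,1)$. Using $y=3x_0$, it also rules out $\frac14<x_0<\frac13$ and $\frac13<x_0<\frac12$.

Hence $x_0=\frac13$. Now (\ref{clausen}) and \ref{functions}(iii) give $j=\frac52(\ep'-\ep)$. It follows that $j=5$, and that the groups are a symplectic group and a spin group. But then $N$ is even, and $j$ is even by lemma \ref{sameN}. This is a contradiction.
\end{proof}

\subsection{Rank close to level}

Put $a=N/2-\nu$ and $a'=N/2-\nu'=a+j$. Both are nonnegative and $o(N)$.

\begin{lemm}\label{middle}
Eventually $\ep=\ep'$ and $j\ge1$. Moreover $a'=O(\log N)$.
\end{lemm}

\begin{proof}
Put $\alpha=j(a+a')/N$ and $\eta=\alpha+|\beta|+|\ep-\ep'|$. Fix an odd $w$, and let $\chi(w)=(-1)^{(w-1)/2}$. By \ref{functions}(i),
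\[
jm_w=(\pi\log2+o(1))\,\alpha w.
\]
The two $\Psi$ terms in (\ref{second}) add up to
\[
(\ep-\ep')\bigl(\chi(w)\Psi(\tfrac12)+o(1)\bigr)+O\Bigl(\frac{|\beta|+j\log N}N\Bigr).
\]
Thus (\ref{second}) becomes
\[
(\pi\log2)\,\alpha w-\frac{2\Phi(\frac12)}{\pi}\,\frac\beta w+\Psi(\tfrac12)(\ep-\ep')\chi(w)
=o(\eta)+O\Bigl(\frac{(j+1)\log N}N\Bigr).
\]
The functions $w$, $1/w$ and $\chi(w)$ are linearly independent on $\{1,3,5\}$. Hence $\eta\ll(j+1)\log N/N$.

Since $\eta\ge j^2/N$, we get $j\ll\log N$, and so $\eta\to0$. Therefore $\ep=\ep'$. Then $j\ge1$, because the models differ, and the bound on $\alpha$ gives $a+a'\ll\log N$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{growth}]
The relation (\ref{rel3}) now reads
\begin{equation}\label{last}
(T_\nu-T_{\nu'})+\ep(B_\nu^--B_{\nu'}^-)-\gamma(T_{\nu'}+\ep B_{\nu'}^-)\sim0.
\end{equation}
We evaluate its three parts at integers $t\equiv1\bmod4$ prime to $N$, with $1\le t\le N^{1/30}$. Below, `const' means independent of $t$.

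For the first part, lemma \ref{recip} gives $T_\nu-T_{\nu'}\sim-f$, where
\[
f=\sum_{i=\nu'}^{\nu-1}\tau B_{N-2i-1}.
\]
By lemma \ref{middle} this is a sum of $O(\log^2N)$ point masses, at points $\frac12+b/2N$ with $b\in\Z$ and $b=O(\log N)$. All the $b$ vanish only if $N$ is even, $\nu=N/2$ and $\nu'=N/2-1$. In that case lemma \ref{sameN} and $\ep=\ep'$ force both groups to be special linear. Then $e\sim e'$, so $\lambda=1$, and the triples have the same type by (c). We may therefore assume that some $b$ is nonzero. Expanding $\log(2\cos(\pi bt/2N))$, we get
\[
\Lambda_{T_\nu-T_{\nu'}}(t)=\text{const}-\kappa\,\frac{t^2}{N^2}+O\Bigl(\frac{t^3\log^6N}{N^3}\Bigr),
\qquad\kappa=\frac{\pi^2}8\sum b^2\ge1.
\]

The second part is absent if $\ep=0$. Otherwise choose $\nu''\in\{\nu',N-\nu'\}$ of the same parity as $\nu$. This is clearly possible if $N$ is odd, and is possible by lemma \ref{sameN} if $N$ is even. We have $B_{\nu'}^-\sim B_{\nu''}^-$. Up to sign, $B_\nu-B_{\nu''}$ is a sum of $O(\log N)$ terms $\delta_p+\delta_{-p}$, with $p=\frac14+z$ and $z=O(\log N/N)$. After applying $1-\tau$, each such term contributes
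\[
2\log|\tan\pi tp|=2\log\tan\Bigl(\frac\pi4+\pi tz\Bigr)=4\pi tz+O(|tz|^3)
\]
to $L$. So in every case the value of $\Lambda$ on the second part is
\[
\text{const}+\kappa_1t+O(t^3\log^6N/N^3),
\]
with $\kappa_1$ independent of $t$. There is no quadratic term.

For the third part, note that $\Phi(x't)=\Phi(\frac12)+O((a't/N)^2)$. So (\ref{este}) gives
\[
\gamma\,\Lambda_{T_{\nu'}+\ep B^-_{\nu'}}(t)=\frac{\gamma_1}{t^2}+O\Bigl(|\gamma_1|\frac{t\log N}N\Bigr),
\qquad\gamma_1=\frac{\gamma N^2\Phi(\frac12)}{\pi^2}.
\]

Substitute these in (\ref{last}) and multiply by $t^2$. For some $\kappa_0$ independent of $t$,
\[
-\gamma_1+\kappa_0t^2+\kappa_1t^3-\frac\kappa{N^2}t^4
=O\Bigl(N^{1/6}\log^6N\,\Bigl(\frac{|\gamma_1|}N+\frac1{N^3}\Bigr)\Bigr).
\]
By (\ref{sieve}) there are four distinct permitted values of $t$. The matrix with rows $(1,t^2,t^3,t^4)$ has integer entries, and is invertible by Descartes' rule of signs. The entries of its inverse are therefore $O(N^{9/30})$. It follows that
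\[
|\gamma_1|+\frac\kappa{N^2}\ll N^{1/2}\Bigl(\frac{|\gamma_1|}N+\frac1{N^3}\Bigr).
\]
For large $N$ the term in $\gamma_1$ on the right is absorbed by the left, leaving $\kappa\ll N^{-1/2}$. This contradicts $\kappa\ge1$. So no sequence of counterexamples exists, and theorem \ref{growth} is proved.
\end{proof}

\end{document}
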